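\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\osc}{osc}

\title{Fully coupled systems of ergodic BSDEs:\\ ergodic constants, solvability and instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study systems of ergodic backward stochastic differential equations whose components are coupled through $Z$, so that no comparison theorem is available. We determine the set of all their ergodic constants. It is convex, and it is cut out by the generalized principal eigenvalues of a family of scalar equations. For a periodic factor, we prove that every Lipschitz system has a bounded solution, although it may have no Markovian one. We also prove that irreducible Markovian solutions are unstable under exponentially small changes of the terminal value. As applications, we compute the growth rates of forward equilibria in an incomplete market and prove a folk theorem for stochastic differential games.
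\end{abstract}

\section{Introduction}

This paper develops a theory of ergodic backward stochastic differential equation (BSDE) systems \emph{without a comparison theorem}. Such systems appear when several agents interact over a long horizon. Examples are investors with forward performance criteria who trade with one another, and the players of a differential game.

An ergodic BSDE has the form
\begin{equation}\label{erg}
dY_t=\big(\lambda-f(V_t,Z_t)\big)\,dt+Z_t\,dW_t,\qquad t\ge0,
\end{equation}
where $V$ is an ergodic diffusion and the constant $\lambda$ is one of the unknowns. The scalar theory goes back to \cite{FHT,DHT}. There $\lambda$ is unique. It is the vanishing discount limit of the equation solved in \cite{BH}, and it is the growth rate of the finite horizon equation for any bounded terminal value \cite{HMR}. It is also the growth rate of a homothetic forward performance process \cite{LZ}.

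Hu, Liang and Tang \cite{HLT} carried this picture over to systems arising from regime switching. In their systems the components interact through $Y$, and the $i$th driver depends only on the $i$th row of $Z$. This structure makes the comparison theorem of \cite{HP} available.

Much less is known when $Y\in\R^n$, $Z\in\R^{n\times d}$ and $f$ depends on the whole matrix $Z$. Markovian solutions have been found under structural conditions coming from games; see \cite{BF}, and \cite{CF}, where $|f^i(v,z)|\le C(1+|z^i|)$. The authors of \cite{CF} leave open the relation with finite horizon systems, and they have no uniqueness result for $\lambda$.

An example shows what can happen. Let $d=1$ and $V=W$, identify $\R^2$ with $\mathbb C$, and take
\begin{equation}\label{example}
f(v,z)=e^{2\pi \mathrm iv}-\mathrm i\pi z .
\end{equation}
The elliptic system $\frac12u''+f(v,u')=\lambda$ has no periodic solution for any $\lambda$, as one sees by integrating against $e^{-2\pi \mathrm iv}$. However, the feedback $Z=\mathrm i\pi Y$ in \eqref{erg} gives
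\[
\tfrac{d}{dt}|Y_t|^2\le 2(|\lambda|+1)|Y_t|-\pi^2|Y_t|^2 .
\]
So \eqref{erg} has a bounded solution for \emph{every} $\lambda$. The object to be determined is therefore the \emph{set} $\Lambda$ of ergodic constants.

Our first contribution is an exact formula for $\Lambda$ (Theorem \ref{main}). To each direction $\ell\in\R^n$ we attach the scalar Hamiltonian
\begin{equation}\label{Hl}
H_\ell(v,\zeta)=\sup\{\ell\cdot f(v,z):\ z^\top\ell=\zeta\}
\end{equation}
and its generalized principal eigenvalue $k(\ell)$. The set $\Lambda$ is convex, and its interior is the Wulff shape
\[
\{\lambda:\ \ell\cdot\lambda<k(\ell)\ \text{for all unit }\ell\}.
\]
The boundary points are identified as well. No structural condition is imposed on the coupling. For a periodic factor, $f$ may be any locally Lipschitz function. For a dissipative factor, $f$ may be quadratic, as in \cite{HLT}.

Our second contribution is solvability (Theorem \ref{exist}). For a periodic factor, every system that is Lipschitz in $z$ has a bounded solution. By \eqref{example}, this is false within the class of Markovian solutions.

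Our third contribution concerns large time behavior, again for a periodic factor. We show that $\Lambda$ is the set of limiting growth rates of finite horizon solutions, and that it governs the vanishing discount limit (Theorem \ref{limits}). We then consider a Markovian solution whose linearization has no constant left eigenvector. We prove that its growth rate can be moved to any interior point of $\Lambda$ by changing the terminal value at time $T$ by only $O(e^{-c\sqrt T})$ (Theorem \ref{unstable}). For such systems the scalar convergence theorems fail completely.

Our last contribution consists of two applications. In the incomplete market of \cite{KXZ}, we compute the closure of $\Lambda$ explicitly (Theorem \ref{radner}). It does not depend on which risks are traded, and it contains the complete market growth rates. We also prove a folk theorem for games with a diffusion state and unobserved controls (Theorem \ref{folk}).

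Regarding earlier work, the description of attainable vectors by half-spaces originates in Blackwell's approachability theorem \cite{Bl} and in the scores of Fudenberg and Levine \cite{FL}. The scores were extended to discrete time games with finitely many states in \cite{HSTV}, and $k(\ell)$ is their analogue for BSDEs. Confining continuation values by moving them tangentially to a boundary is an idea from \cite{FLM,Sa}; it also underlies BSDE viability \cite{BQR}. Positively spanning directions are used for a priori bounds in \cite{XZ}.

Continuous time games with Brownian monitoring are treated in \cite{BFr} without a state variable, and in \cite{Be} with finitely many states. A folk theorem for a class of undiscounted differential games is in \cite{CR}. An unpublished manuscript of Faingold and Sannikov, which we could not consult, also concerns non-Markovian equilibria of differential games. Recent results on infinite horizon systems assume coefficients that are integrable in time \cite{HSW}, or a monotone linear-quadratic structure \cite{Re}. To our knowledge, the set of ergodic constants of a fully coupled system has not been determined before, and no general existence theorem was available.

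Section 2 characterizes $\Lambda$, and Section 3 proves solvability. Section 4 treats large time behavior. Sections 5 and 6 contain the applications, and Section 7 concludes. Two lemmas on elliptic equations are proved in the appendices.

\section{System of fully coupled ergodic BSDEs}

Let $W$ be a $d$-dimensional Brownian motion with augmented filtration $(\mathcal F_t)$. The factor solves
\[
dV_t=\eta(V_t)\,dt+\kappa\,dW_t,\qquad V_0=v_0,
\]
with $\eta$ Lipschitz and $\kappa$ invertible. We write $\cL$ for its generator and $D\varphi=\kappa^\top\nabla\varphi$. For an $\R^n$-valued function $u$, $Du$ is the $n\times d$ matrix with rows $(Du^i)^\top$. Matrices carry the Euclidean norm, and $\Sp$ is the unit sphere of $\R^n$. The driver $f:\R^d\times\R^{n\times d}\to\R^n$ satisfies one of the following assumptions.

\begin{assumption}[periodic case]\label{P}
The functions $\eta$ and $f$ are $\mathbb Z^d$-periodic in $v$, and $f$ is locally Lipschitz. In this case all functions of $v$ are taken to be periodic.
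\end{assumption}

\begin{assumption}[dissipative case]\label{D}
The matrix $\kappa$ is positive definite with $|\kappa|=1$, and $f(\cdot,0)$ is bounded. There are constants $C_0,C_z>0$ and $0<C_v<C_\eta$ such that
\begin{gather*}
(\eta(v)-\eta(v'))\cdot(v-v')\le-C_\eta|v-v'|^2,\\
|f(v,z)-f(v',z)|\le(C_0+C_v|z|)|v-v'|,\\
|f(v,z)-f(v,z')|\le C_z(1+|z|+|z'|)|z-z'|.
\end{gather*}
\end{assumption}

In both cases $f$ is bounded and Lipschitz on $\R^d\times\{|z|\le K\}$ for each $K$. Set $\Gamma_t=1$ in the periodic case and $\Gamma_t=1+\sup_{s\le t}|V_s|$ in the dissipative case.

For a bounded progressively measurable process $b$, let $\mathbb P^b$ be the measure, defined on each $\mathcal F_T$, under which $W-\int b\,dt$ is a Brownian motion. In the dissipative case, the usual moment estimates bound $\E^b\sup_{j\le t\le j+1}|V_t|^2$ uniformly in $j$. Hence, in both cases,
\begin{equation}\label{moment}
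\E^b\,\Gamma_T\le C_b\sqrt{1+T}.
\end{equation}

\begin{definition}
An adapted solution $(Y,Z,\lambda)$ of \eqref{erg} is \emph{admissible} if $Z$ is bounded and $\E^b|Y_T|=o(T)$ for every bounded $b$. The set of the corresponding $\lambda\in\R^n$ is denoted by $\Lambda$.
\end{definition}

By \eqref{moment}, a solution with $Z$ bounded and $|Y_t|\le C\Gamma_t$ is admissible. This covers Markovian solutions of linear growth with bounded $Z$. Admissibility is what Girsanov's theorem needs to give uniqueness of $\lambda$ when $n=1$. Thus $\Lambda$ has at most one point if each $f^i$ depends only on the $i$th row of $z$.

\begin{definition}
Let $\ell\in\R^n\setminus\{0\}$. An \emph{$\ell$-subsolution of size $K$ and level $\mu$} consists of a function $\varphi\in C^2$ and a Borel map $z:\R^d\to\R^{n\times d}$ such that, for all $v$,
\[
|z(v)|\le K,\qquad z(v)^\top\ell=D\varphi(v),\qquad \cL\varphi(v)+\ell\cdot f(v,z(v))\ge\mu .
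\]
Let $k_K(\ell)$ be the supremum of the levels of such pairs, and let $k(\ell)=\sup_Kk_K(\ell)\le\infty$.
\end{definition}

Thus $k(\ell)$ is the generalized principal eigenvalue of the scalar equation $\cL\varphi+H_\ell(v,D\varphi)=k$, with $H_\ell$ as in \eqref{Hl}. It is positively homogeneous in $\ell$. The pair $(0,0)$ shows that it is bounded below on $\Sp$. Put
\[
P_K=\{\lambda:\ \ell\cdot\lambda\le k_K(\ell)\ \ \forall\ell\in\Sp\},\qquad
\cO=\{\lambda:\ \ell\cdot\lambda<k(\ell)\ \ \forall\ell\in\Sp\}.
\]

\begin{theorem}\label{main}
Let Assumption \ref{P} or Assumption \ref{D} hold.

(i) $\Lambda=\bigcup_{K>0}P_K$. In particular, $\Lambda$ is convex and independent of $v_0$.

(ii) $\inte\Lambda=\cO$. If $\cO\ne\emptyset$, then $\overline\Lambda=\{\lambda:\ell\cdot\lambda\le k(\ell)\ \forall\ell\in\Sp\}$.

(iii) For each $\lambda\in\cO$, the system \eqref{erg} has a solution with $Z$ bounded and $|Y_t|\le C\Gamma_t$. In the periodic case this solution is bounded.
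\end{theorem}

\begin{remark}
The sizes $K$ matter when $\cO$ is empty. Take the periodic case with $d=1$, $n=2$ and $f(v,z)=(0,z^1)$. Then $k_K(\ell)=K\ell_2^2$ on $\Sp$, so $\Lambda=\{0\}$. The inequalities $\ell\cdot\lambda\le k(\ell)$ alone describe a whole line.
\end{remark}

\subsection{Sketch of the proof}

For any solution, $\ell\cdot Y$ is a subsolution of a scalar BSDE. This gives $\ell\cdot\lambda\le k_K(\ell)$ for some $K$.

Conversely, we read \eqref{erg} as a forward equation controlled by $Z$. When $Y$ is far out in a direction $\ell$, an $\ell$-subsolution gives it an inward drift. The remaining noise is made tangent to a large sphere, where it costs only a small curvature term.

Subsolutions for different directions cannot be averaged, because $H_\ell$ is not concave. We therefore use one at a time, on a sphere centered halfway between the origin and $Y$. The extra curvature of this sphere pays for each change of subsolution.

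\subsection{Scalar barriers}

We first record two solvability results for the elliptic system
\begin{equation}\label{ell}
\cL u+f(v,Du)=\lambda .
\end{equation}
They are proved in Appendix \ref{appA}.

\begin{lemma}\label{solv}
(a) Let Assumption \ref{P} hold and $|f(v,z)|\le B(1+|z|)$. Suppose that unit vectors $\ell_j$ span $\R^n$ and satisfy $\sum_jt_j\ell_j=0$ with all $t_j>0$. Suppose also that
\[
\ell_j\cdot f(v,z)\le G_j(v)+B|z^\top\ell_j|\qquad\text{with }G_j\in L^1(\T^d).
\]
Then \eqref{ell} has a solution with $u\in C^2$. In particular, this holds for every scalar driver of linear growth.

(b) Let Assumption \ref{D} hold and $n=1$. Then \eqref{ell} has a solution with $u\in C^2$ and $|Du|\le C_0/(C_\eta-C_v)$.
\end{lemma}

We call $(H,\psi,c)$ a \emph{barrier} if $H(v,\zeta)$ is Borel and Lipschitz in $\zeta$ on bounded sets uniformly in $v$, if $\psi\in C^2$ has a bounded gradient, and if $\cL\psi+H(v,D\psi)=c$.

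\begin{lemma}\label{gir}
Let $(H,\psi,c)$ be a barrier and $\ell\in\R^n$. Let $dY=(a_t-f(V,Z))\,dt+Z\,dW$ with $a$ and $Z$ bounded, and suppose that $\ell\cdot f(V,Z)\le H(V,Z^\top\ell)$. Then, for some bounded $b$,
\[
\ell\cdot Y_t-\psi(V_t)-\int_0^t(\ell\cdot a_s-c)\,ds
\]
is a $\mathbb P^b$-submartingale. For an admissible solution of \eqref{erg}, this implies $\ell\cdot\lambda\le c$.
\end{lemma}

\begin{proof}
Let $\delta_t=Z_t^\top\ell-D\psi(V_t)$. There is a bounded $b$ such that $H(V,Z^\top\ell)-H(V,D\psi)=b\cdot\delta$. By It\^o's formula,
\[
d\big(\ell\cdot Y-\psi(V)\big)\ge(\ell\cdot a-c)\,dt+\delta\cdot(dW-b\,dt).
\]
For the last claim, take $\E^b$ at time $T$, divide by $T$, and use \eqref{moment}.
\end{proof}

The next lemma, proved in Appendix \ref{appB}, supplies barriers whose constants are almost attained by subsolutions.

\begin{lemma}\label{barrier}
For each $K$ there is $K'$ with the following property. For all $\ell\in\Sp$ and $\varepsilon>0$, there is a barrier with $c\le k_{K'}(\ell)+\varepsilon$ such that $\ell\cdot f(v,z)\le H(v,z^\top\ell)$ whenever $|z|\le K$.
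\end{lemma}

\subsection{A tracking lemma}

\begin{lemma}\label{unif}
The function $k$ is lower semicontinuous on $\Sp$. For every compact $\mathcal K\subset\cO$ there are $K,\varepsilon>0$ such that each $\ell\in\Sp$ has a subsolution of size $K$ and level $\max_{\lambda\in\mathcal K}\ell\cdot\lambda+2\varepsilon$.
\end{lemma}

\begin{proof}
Let $(\varphi,z)$ be an $\ell$-subsolution of size $K$ and level $\mu$. For $\ell'\in\Sp$ with $|\ell-\ell'|\le1$, put $z'=z+\ell'(\ell-\ell')^\top z$. Then $z'^\top\ell'=D\varphi$ and $|z'-z|\le K|\ell-\ell'|$. So $(\varphi,z')$ is an $\ell'$-subsolution of size $2K$ and level $\mu-C_K|\ell-\ell'|$. This gives the first claim. The second follows by covering $\Sp$ with finitely many such neighborhoods.
\end{proof}

All the non-Markovian solutions in this paper come from the following lemma.

\begin{lemma}\label{track}
Let $K,B,\varepsilon>0$ and $0\le\beta\le B$. Let $g$ be a Borel driver that is bounded by $B$ and $B$-Lipschitz in $z$ on $\{|z|\le2K\}$. Let $h_t(x)\in\R^n$ be progressively measurable, uniformly Lipschitz in $x\in\R^n$, and bounded by $B$. Suppose that, for each $\ell\in\Sp$, the driver $g$ has an $\ell$-subsolution of size $K$ whose level $\mu$ satisfies
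\begin{equation}\label{margin}
\mu+\beta\ge\ell\cdot h_t(x)+\varepsilon\qquad\text{for all }t,x,\omega .
\end{equation}
Then, for every $s\ge0$, there are progressively measurable processes $X,Z,\chi$ on $[s,\infty)$ such that
\[
dX_t=\big(h_t(X_t)-g(V_t,Z_t)-\chi_t\big)\,dt+Z_t\,dW_t,\qquad X_s=0,
\]
and
\[
|Z|\le2K,\qquad|\chi|\le\beta,\qquad|X_t|\le C\Gamma_t .
\]
The constant $C$ depends only on $K,B,\varepsilon,\kappa,d$.
\end{lemma}

\begin{proof}
For $\ell\in\Sp$, a subsolution of size $K$ has $|D\varphi|\le K$. Hence $|\varphi(V_t)-\varphi(V_\tau)|\le c_0K\Gamma_t$ for $\tau\le t$, where $c_0=c_0(\kappa,d)$. Set
\[
\delta=\min\Big\{\frac16,\frac{\varepsilon}{12B(2+K)}\Big\},\qquad
R=\max\Big\{\frac{8K^2}{\varepsilon},\frac{16c_0K}{\delta^2}\Big\}.
\]
Fix a finite $\delta$-net of $\Sp$, and for each of its points fix a subsolution satisfying \eqref{margin}. We alternate between idle and active phases.

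\emph{Step 1: the two phases.} In an idle phase, $Z=0$ and $\chi=0$. It ends at the first time $\tau$ at which $|X_\tau|=R\Gamma_\tau$, and an active phase then begins.

Put $r=|X_\tau|\ge R$. Let $\ell$ be the first point of the net within distance $\delta$ of $X_\tau/r$. Let $(\varphi,z)$ be its subsolution, and put $w=(I-\ell\ell^\top)z$. Define
\[
N_t=X_t-\tfrac12X_\tau-\ell\,\big(\varphi(V_t)-\varphi(V_\tau)\big),\qquad\hat N_t=N_t/|N_t|,
\]
and use the controls
\[
Z_t=z(V_t)-\hat N_t\hat N_t^\top w(V_t),\qquad\chi_t=\beta\ell .
\]
Then $N_\tau=X_\tau/2$ and
\[
dN=\big(h-g(V,Z)-\ell\,(\beta+\cL\varphi(V))\big)\,dt+(I-\hat N\hat N^\top)w(V)\,dW .
\]
On the ball $|N-N_\tau|\le\delta r/2$, this is an SDE for $N$ with adapted coefficients that are Lipschitz in $N$. The active phase ends when its strong solution reaches the boundary of the ball, if it ever does.

\emph{Step 2: $|N|$ does not increase.} In the ball we have $|N|\ge r/4$, $|\hat N-\ell|\le3\delta$ and $\hat N\cdot\ell\ge\frac12$. Since $\ell^\top w=0$, we get $|Z-z(V)|\le3\delta K$. In particular, $|Z|\le2K$.

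Put $\Delta=h-g(V,z(V))$, so that $|\Delta|\le2B$. By \eqref{margin}, $\beta+\cL\varphi\ge\varepsilon+\ell\cdot\Delta$. The noise of $N$ is orthogonal to $N$. So $|N|$ is absolutely continuous, and It\^o's formula gives
\begin{align*}
\frac{d|N|}{dt}&\le\hat N\cdot\Delta+3\delta KB-(\hat N\cdot\ell)(\varepsilon+\ell\cdot\Delta)+\frac{K^2}{2|N|}\\
&\le-\frac\varepsilon2+6\delta B+3\delta KB+\frac{2K^2}{r}\ \le\ 0 .
\end{align*}
Thus $|N_t|\le|N_\tau|=r/2$ throughout the phase.

\emph{Step 3: the gain at the end of the phase.} By the parallelogram law,
\[
|N_t+N_\tau|^2\le r^2-|N_t-N_\tau|^2 .
\]
Moreover, $X_t=N_t+N_\tau+\ell(\varphi(V_t)-\varphi(V_\tau))$ and $r\le R\Gamma_t$. Hence $|X_t|\le(R+c_0K)\Gamma_t$ during the phase. At its end, $|N_t-N_\tau|=\delta r/2$, and therefore
\[
|X_t|\le(1-\delta^2/8)\,r+c_0K\Gamma_t\le(1-\delta^2/16)\,R\,\Gamma_t .
\]
A new idle phase starts at that time. Since $\Gamma\ge1$ is nondecreasing and $X$ then moves at speed at most $2B$, this idle phase lasts at least $R\delta^2/(32B)$. So the phases do not accumulate, and the lemma holds with $C=R+c_0K$.
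\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{Part (i).} Consider an admissible solution with $|Z|\le K$. Lemmas \ref{gir} and \ref{barrier} give $\ell\cdot\lambda\le k_{K'}(\ell)$ for all $\ell\in\Sp$. So $\lambda\in P_{K'}$.

Conversely, let $\lambda\in P_K$. For each $j\ge1$, every $\ell\in\Sp$ has a subsolution of size $K$ and level $\ell\cdot\lambda-1/j$. Thus Lemma \ref{track} applies with $g=f$, $h=\lambda$, $\varepsilon=1/j$ and $\beta=2/j$. Its constant $C_j$ does not depend on the starting time.

Choose $0=t_1<t_2<\cdots\to\infty$ such that $t_j\ge(C_1+\dots+C_j)^4$ for $j\ge2$. On $[t_j,t_{j+1})$, use the controls $(Z,\chi)$ of the $j$th application, started at $t_j$. Define $Y$ by \eqref{erg} with $Y_0=0$. Then $|Z|\le2K$, and summing over the intervals gives
\begin{equation}\label{sub}
|Y_t|\le(C_1+t^{1/4})\,\Gamma_t+\int_0^t|\chi_s|\,ds .
\end{equation}
The integral is bounded by a deterministic $o(t)$. By \eqref{moment}, the solution is admissible. Finally, the sets $P_K$ are convex and increase with $K$.

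\emph{Part (ii).} If $\lambda\in\cO$, Lemma \ref{unif} shows that some $P_K$ contains a ball around $\lambda$. If $\lambda\in\inte\Lambda$, then $\lambda+\varepsilon\ell\in\Lambda$ for some $\varepsilon>0$ and all $\ell\in\Sp$. Hence $\ell\cdot\lambda+\varepsilon\le k(\ell)$, and $\lambda\in\cO$. For the closure, suppose that $\ell\cdot\lambda\le k(\ell)$ for all $\ell$. The open segment from $\lambda$ to any point of $\cO$ then lies in $\cO$.

\emph{Part (iii).} Apply Lemma \ref{unif}, and then Lemma \ref{track} with $g=f$, $h=\lambda$ and $\beta=0$. Take $Y=X$. \qed

\section{Solvability of Lipschitz systems}

We now show that, on the torus, Lipschitz continuity alone guarantees a solution. The proof rests on an alternative: either $\Lambda$ has interior points, or a Markovian subsystem splits off.

\begin{theorem}\label{exist}
Let Assumption \ref{P} hold, and let $f$ be $B$-Lipschitz in $z$ on all of $\R^{n\times d}$.

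(i) The system \eqref{erg} has a solution $(Y,Z,\lambda)$ with $Y$ and $Z$ bounded.

(ii) Suppose that $\inte\Lambda=\emptyset$. Then there are a subspace $E\neq\{0\}$ of $\R^n$ with orthogonal projection $\Pi$, a function $u\in C^2(\T^d;E)$ and a vector $\lambda\in E$ such that
\begin{equation}\label{split}
\cL u(v)+\Pi f(v,Du(v)+w)=\lambda\qquad\text{for all $v$ and all $w$ with $\Pi w=0$.}
\end{equation}
\end{theorem}

The next lemma says that a pointwise improvement of a subsolution raises $k$.

\begin{lemma}\label{gain}
Under the assumptions of Theorem \ref{exist}, there is $c_1>0$ with the following property. Let $\ell\in\Sp$, and let $(\varphi,z)$ be an $\ell$-subsolution of level $\mu$ with $z$ Lipschitz. Then
\[
k(\ell)\ge\mu+c_1\int_{\T^d}G\,dv,\qquad\text{where}\quad
G(v)=\sup_{w^\top\ell=0}\ell\cdot\big(f(v,z(v)+w)-f(v,z(v))\big)\in[0,\infty].
\]
\end{lemma}

\begin{proof}
Define $G_R$ like $G$, with the extra constraint $|w|\le R$. It is nonnegative and Lipschitz. Let $w(v)$ be a Borel maximizer. By Lemma \ref{solv}(a), the equation $\cL\psi-B|D\psi|+G_R=c_R$ has a solution.

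Write $-B|D\psi|=b\cdot D\psi$ with $b$ Borel and $|b|\le B$. The invariant probability density $m$ of $\cL+b\cdot D$ solves a divergence form equation with bounded coefficients. Harnack's inequality \cite[Theorem 8.20]{GT} gives $m\ge c_1>0$, where $c_1$ depends only on $B,\eta,\kappa,d$. Hence $c_R=\int G_R\,m\,dv\ge c_1\int G_R\,dv$.

Since $f$ is $B$-Lipschitz, the pair $(\varphi+\psi,\ z+w+\ell\,D\psi^\top)$ is an $\ell$-subsolution of level $\mu+c_R$. Now let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
We prove (ii) in Steps 1--3, so assume that $\cO=\emptyset$.

\emph{Step 1: an obstruction.} We claim that there are $\ell_j\in\Sp$ and $t_j>0$, finitely many, such that
\begin{equation}\label{obstr}
\sum_jt_j\ell_j=0,\qquad\sum_jt_jk(\ell_j)\le0 .
\end{equation}
Let $\mathcal E=\{(\ell,y)\in\Sp\times\R:y\ge k(\ell)\}$. This set is nonempty because $\cO\ne\R^n$, and $y$ is bounded below on it.

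Suppose that $0$ is not in the closed convex hull of $\mathcal E$. Then $p\cdot\ell+sy\ge\delta>0$ on $\mathcal E$ for some $(p,s)$, and necessarily $s\ge0$. After increasing $s$ slightly and halving $\delta$, we may assume that $s>0$. This gives $-p/s\in\cO$, a contradiction.

So, by Carath\'eodory's theorem, $0$ is a limit of convex combinations of $n+2$ points of $\mathcal E$. Pass to a subsequence along which the weights and the directions converge, and discard the weights that tend to zero. Since $k$ is lower semicontinuous and bounded below, we obtain \eqref{obstr}.

\emph{Step 2: a Markovian subsystem.} Let $E$ be the span of the $\ell_j$. Each $k(\ell_j)$ is finite by \eqref{obstr}. Applying Lemma \ref{gain} to the pair $(0,0)$, we find that
\[
G_j(v):=\sup\{\ell_j\cdot f(v,w):w^\top\ell_j=0\}
\]
is integrable. Moreover, $\ell_j\cdot f(v,z)\le G_j(v)+B|z^\top\ell_j|$. So Lemma \ref{solv}(a) applies to $\Pi f$, restricted to matrices with columns in $E$. It yields $u\in C^2(\T^d;E)$ and $\lambda\in E$ with $\cL u+\Pi f(v,Du)=\lambda$.

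\emph{Step 3: rigidity.} The pair $(\ell_j\cdot u,Du)$ is an $\ell_j$-subsolution of level $\ell_j\cdot\lambda$. Let $G_j^*\geq0$ be the function that Lemma \ref{gain} associates with it. By that lemma and \eqref{obstr},
\[
0\ge\sum_jt_jk(\ell_j)\ge c_1\sum_jt_j\int G_j^*\,dv .
\]
So $G_j^*=0$ almost everywhere. By continuity,
\[
\ell_j\cdot\big(f(v,Du+w)-f(v,Du)\big)\le0
\]
for all $v$ and all $w$ with $\Pi w=0$. The sum of these quantities with weights $t_j$ is zero, so each of them vanishes. This proves \eqref{split}.

\emph{Step 4: proof of (i).} We use induction on $n$. If $\cO\neq\emptyset$, apply Theorem \ref{main}(iii). Otherwise, take $E,u,\lambda$ from (ii). If $E=\R^n$, then $(u(V),Du(V),\lambda)$ is a bounded solution.

If $E\ne\R^n$, consider the $E^\perp$-valued driver $w\mapsto(I-\Pi)f(v,Du(v)+w)$, defined on matrices with columns in $E^\perp$. It satisfies the assumptions of the theorem in a lower dimension, so it has a bounded solution $(Y',Z',\lambda')$. By \eqref{split}, $(u(V)+Y',\,Du(V)+Z',\,\lambda+\lambda')$ solves \eqref{erg}.
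\end{proof}

\section{Large time behavior}

Throughout this section Assumption \ref{P} holds. We consider the finite horizon system
\begin{equation}\label{fin}
Y_t=\xi+\int_t^Tf(V_s,Z_s)\,ds-\int_t^TZ_s\,dW_s,\qquad0\le t\le T,
\end{equation}
with $\xi$ bounded and $\mathcal F_T$-measurable, and the discounted system
\begin{equation}\label{disc}
dY_t=\big(\rho Y_t-f(V_t,Z_t)\big)\,dt+Z_t\,dW_t,\qquad t\ge0 .
\end{equation}
Since $f$ is locally Lipschitz, \eqref{fin} has at most one solution with bounded $Z$.

\subsection{Limit sets}

\begin{theorem}\label{limits}
(i) A vector $\lambda$ belongs to $\Lambda$ if and only if there are horizons $T_j\to\infty$ and solutions $(Y^j,Z^j)$ of \eqref{fin}, with terminal values $\xi_j$, such that
\[
\sup_j\|Z^j\|_\infty<\infty,\qquad\|\xi_j\|_\infty=o(T_j),\qquad Y_0^j/T_j\to\lambda .
\]

(ii) Let $\mathcal K\subset\inte\Lambda$ be compact. There are $\rho_0,C>0$ such that, for all $0<\rho\le\rho_0$ and $\lambda\in\mathcal K$, the system \eqref{disc} has a solution with
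\[
\rho Y_0=\lambda,\qquad|\rho Y_t-\lambda|\le C\rho,\qquad|Z|\le C .
\]

(iii) Every limit of $\rho Y_0^\rho$ as $\rho\to0$, along bounded solutions of \eqref{disc} with uniformly bounded $Z^\rho$, belongs to $\Lambda$.
\end{theorem}

\begin{proof}
(i) Given $\lambda\in\Lambda$, take the solution in \eqref{sub}, where now $\Gamma=1$. Then $Y_t+\lambda(T-t)$ solves \eqref{fin} with $\xi=Y_T$, and it has the required properties.

Conversely, suppose that $|Z^j|\le K$, and take a barrier from Lemma \ref{barrier}. Lemma \ref{gir} with $a=0$ gives
\[
\ell\cdot Y_0^j\le cT_j+\|\xi_j\|_\infty+\osc\psi .
\]
Hence $\lambda\in P_{K'}$.

(ii) Take $K$ and $\varepsilon$ from Lemma \ref{unif}, and let $q$ be the projection onto the centered ball of radius $\varepsilon$. Apply Lemma \ref{track} with $g=f$, $\beta=0$ and $h(x)=\lambda+q(\rho x)$. We get $|X|\le C$, with $C$ independent of $\rho$ and $\lambda$. If $\rho\le\varepsilon/C$, then $q(\rho X)=\rho X$, so $Y=\lambda/\rho+X$ solves \eqref{disc}.

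(iii) Take a barrier from Lemma \ref{barrier}, apply Lemma \ref{gir} with $a=\rho Y^\rho$, and integrate against $e^{-\rho t}$. This gives $\rho\,\ell\cdot Y_0^\rho\le c+\rho\osc\psi$. So the limit lies in $P_{K'}$.
\end{proof}

In particular, the scalar uniqueness theorem of \cite{BH} fails for \eqref{disc} whenever $\inte\Lambda\ne\emptyset$ and $\rho$ is small.

\subsection{Instability of Markovian solutions}

Suppose that $\partial_zf$ exists and is locally Lipschitz, and let $(u,\lambda^*)$ be a $C^2$ solution of \eqref{ell}. Denote the columns of $z$ by $z_1,\dots,z_d$, and set
\[
A_j(v)=\frac{\partial f}{\partial z_j}(v,Du(v))\in\R^{n\times n}.
\]
We call $u$ \emph{irreducible} if no $\ell\in\Sp$ is a left eigenvector of all the matrices $A_j(v)$, $1\le j\le d$, $v\in\T^d$. For the terminal value $\xi=u(V_T)$, the solution of \eqref{fin} has $Y_0=u(v_0)+\lambda^*T$.

\begin{theorem}\label{unstable}
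If $u$ is irreducible, then $\lambda^*\in\inte\Lambda$. Moreover, for each $\lambda\in\inte\Lambda$ there are $C,c>0$ with the following property. For all $0\le S\le T$, there is a terminal value $\xi$ with
\[
|\xi-u(V_T)|\le Ce^{-cS}
\]
for which \eqref{fin} has a solution with $|Z|\le C$ and
\[
Y_0=u(v_0)+\lambda^*S+\lambda\,(T-S).
\]
\end{theorem}

Taking $S=\sqrt T$ gives $Y_0/T\to\lambda$. Taking $S=T/2$ shows that a perturbation of size $e^{-cT/2}$ already changes the growth rate. The exponential order is sharp, since the usual Lipschitz estimate bounds the change of $Y_0$ by $Ce^{CT}\|\xi-u(V_T)\|_\infty$.

\begin{proof}
\emph{Step 1: rescaled drivers.} For $0<a\le1$, let
\[
g_a(v,z)=\frac{f(v,Du(v)+az)-f(v,Du(v))}{a},\qquad g_0(v,z)=\sum_jA_j(v)z_j .
\]
Fix $\ell\in\Sp$. By irreducibility, some $A_j(v)^\top\ell$ is not parallel to $\ell$ for $v$ in a nonempty open set. On that set, $\sup_{w^\top\ell=0}\ell\cdot g_0(v,w)=\infty$. By Lemma \ref{gain}, the driver $g_0$ has $k\equiv\infty$.

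By Lemma \ref{unif}, there is $K$ such that $g_0$ has subsolutions of size $K$ and level $3$ in every direction. On $\{|z|\le2K\}$, the $g_a$ are uniformly bounded, uniformly Lipschitz in $z$, and converge uniformly to $g_0$. So, for $a\le a_0$, the same pairs $(\varphi,z)$ are subsolutions of level $2$ for $g_a$.

The pair $(\ell\cdot u+a_0\varphi,\ Du+a_0z)$ is then an $\ell$-subsolution for $f$ of level $\ell\cdot\lambda^*+2a_0$. Hence $\lambda^*\in\cO$.

\emph{Step 2: contraction.} We solve \eqref{fin} forward in time. The deviation $\Theta_t=Y_t-u(V_t)-\lambda^*(T-t)$ satisfies, when $Z=Du(V)+aZ'$,
\[
d\Theta=-a\,g_a(V,Z')\,dt+aZ'\,dW .
\]
Suppose that $|\Theta_s|\le a\tau$, where $a\le a_0$ and $\tau>0$ are constants. Apply Lemma \ref{track} from time $s$, with $g=g_a$, $h=\Theta_s/(a\tau)$, $\varepsilon=1$ and $\beta=0$. It gives $Z'$ and $X$ with $|X|\le C_1$, where $C_1$ does not depend on $a$, $\tau$ or $s$. With this control,
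\[
\Theta_t=\Big(1-\frac{t-s}{\tau}\Big)\Theta_s+aX_t,\qquad s\le t\le s+\tau .
\]
So $|\Theta|\le a(\tau+C_1)$ on this interval, and $|\Theta_{s+\tau}|\le C_1a$.

\emph{Step 3: construction.} Let $X$ be the bounded ergodic solution with constant $\lambda$ and $X_0=0$ given by Theorem \ref{main}(iii). On $[0,T-S]$, put
\[
Y_t=u(v_0)+\lambda^*S+\lambda(T-S-t)+X_t .
\]
Then $|\Theta_{T-S}|\le C_2$, with $C_2$ independent of $S$ and $T$.

Apply Step 2 once with $a=a_0$ and $\tau=C_2/a_0$. Then apply it successively with $a=2^{-j}a_0$ and $\tau=2C_1$, for $j=1,2,\dots$. Each application supplies the hypothesis of the next one. Therefore $|\Theta_{T-S+t}|\le Ce^{-ct}$, and $Z$ stays bounded. Take $\xi=Y_T$.
\end{proof}

\section{Application to forward equilibria in incomplete markets}

We consider the market of \cite{KXZ} on an infinite horizon, with either a periodic or a dissipative factor. Split $W=(W^\parallel,W^\perp)$ into two blocks of positive dimension, and write $z^i=(z^i_\parallel,z^i_\perp)$ for the rows of $z$. The risky assets are in zero net supply and have returns $\theta_t\,dt+dW_t^\parallel$. The noise $W^\perp$ is not traded, and the interest rate is zero.

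There are $n\ge2$ investors, with risk tolerances proportional to $\alpha_i>0$, where $\sum_i\alpha_i=1$. In units of her risk tolerance, the wealth of investor $i$ follows
\[
dx_t=\pi_t\cdot(\theta_t\,dt+dW_t^\parallel)+\gamma^i(V_t)\,dt .
\]
Her income rate $\gamma^i$ is bounded and Lipschitz.

\subsection{Representation via a system of ergodic BSDEs}

Investor $i$ uses the exponential forward criterion
\[
U^i(x,t)=-\exp(-x-Y_t^i+\lambda^it),\qquad dY^i=(\lambda^i-F_t^i)\,dt+Z^i\,dW .
\]
We take $Z$, $\theta$ and the strategies to be bounded. By It\^o's formula, $U^i(x_t,t)$ has drift
\[
|U^i|\,\big(\pi\cdot\theta+\gamma^i-F^i-\tfrac12|\pi+Z^i_\parallel|^2-\tfrac12|Z^i_\perp|^2\big).
\]
It is maximal at $\pi^i=\theta-Z^i_\parallel$. The criterion is a forward performance process when this maximum is zero. The market clears when $\sum_i\alpha_i\pi^i=0$. Forward equilibria therefore correspond to solutions of \eqref{erg} with
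\begin{equation}\label{fR}
f^i(v,z)=\gamma^i(v)+\tfrac12|\theta-z^i_\parallel|^2-\tfrac12|z^i|^2,\qquad\theta=\sum_j\alpha_jz^j_\parallel .
\end{equation}
If $Y$ is bounded, $\lambda^i$ is the growth rate of the certainty equivalent $-\log\E e^{-x_T}$ of investor $i$. The driver \eqref{fR} satisfies Assumption \ref{P} or \ref{D}, according to the factor.

For a bounded Lipschitz function $g$, let $(\psi_g,\cR(g))$ be a solution, with bounded gradient, of
\begin{equation}\label{eig}
\cL\psi_g+\tfrac12|D\psi_g|^2+g=\cR(g).
\end{equation}
In the periodic case, $e^{\psi_g}$ is the principal eigenfunction of $\cL+g$. In the dissipative case, use Lemma \ref{solv}(b). By Girsanov's theorem,
\[
\cR(g)=\lim_{T\to\infty}\frac1T\log\E\exp\int_0^Tg(V_t)\,dt .
\]
So $\cR$ is convex, and $1$-Lipschitz for the supremum norm.

Put $\psi_*=\psi_{-\alpha\cdot\gamma}$, and let $m$ be the invariant probability of $\cL+D\psi_*\cdot D$. Define
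\[
\lambda^{\rm c}_i=\int\big(\gamma^i+\tfrac12|D\psi_*|^2\big)\,dm .
\]
These are the growth rates in the Markovian equilibrium of the \emph{complete} market, where all of $W$ is traded and $\theta=-D\psi_*(V)$.

\subsection{The set of equilibrium growth rates}

Let $\mathcal C$ be the set of $\ell\in\R^n$ that have exactly one negative coordinate and satisfy $\sum_i\ell_i=-1$.

\begin{theorem}\label{radner}
Suppose that $c\cdot\gamma$ is nonconstant for every $c\ne0$ with $\sum_ic_i=0$. Then, for the driver \eqref{fR},
\[
\overline\Lambda=Q:=\big\{\lambda:\ \alpha\cdot\lambda\le-\cR(-\alpha\cdot\gamma),\ \ \ell\cdot\lambda\le\cR(\ell\cdot\gamma)\ \ \forall\ell\in\mathcal C\big\}.
\]
The set $Q$ has nonempty interior. It contains $\lambda^{\rm c}$, which lies on the face $\alpha\cdot\lambda=-\cR(-\alpha\cdot\gamma)$.
\end{theorem}

Thus $\overline\Lambda$ does not depend on how $W$ is split. One traded risk suffices to approach complete market growth. A conclusion of this kind is known for patient consumers in discrete time \cite{LeZ}, where it comes from borrowing and saving. Here it comes from history dependent risk premia.

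\begin{proof}
Write $s=\sum_i\ell_i$ and $\zeta=z^\top\ell$. Then
\begin{equation}\label{lf}
\ell\cdot f=\ell\cdot\gamma+\tfrac s2|\theta|^2-\theta\cdot\zeta_\parallel-\tfrac12\sum_j\ell_j|z^j_\perp|^2 .
\end{equation}

\emph{Step 1: the binding directions.} For $\ell=\alpha$ we have $\theta=\zeta_\parallel$. Jensen's inequality gives $\alpha\cdot f\le\alpha\cdot\gamma-\frac12|\zeta|^2$.

For $\ell\in\mathcal C$ with $\ell_i<0$, put $y^j=z^j_\perp-z^i_\perp$. Then
\[
\sum_j\ell_j|z^j_\perp|^2=-|\zeta_\perp|^2+\Big|\sum_{j\ne i}\ell_jy^j\Big|^2+\sum_{j\ne i}\ell_j|y^j|^2\ge-|\zeta_\perp|^2 .
\]
Also $-\frac12|\theta|^2-\theta\cdot\zeta_\parallel\le\frac12|\zeta_\parallel|^2$. Hence $\ell\cdot f\le\ell\cdot\gamma+\frac12|\zeta|^2$.

Lemma \ref{gir}, applied with $-\psi_*$ and with $\psi_{\ell\cdot\gamma}$, now gives $\Lambda\subset Q$. Both upper bounds are equalities when all rows of $z$ coincide. This yields subsolutions, and therefore
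\[
k(\alpha)\ge-\cR(-\alpha\cdot\gamma),\qquad k(\ell)\ge\cR(\ell\cdot\gamma)\quad(\ell\in\mathcal C).
\]

\emph{Step 2: the other directions.} Suppose that $\ell$ has two negative coordinates. Choose $z_\parallel=0$, and $z_\perp\ne0$ supported on these two rows with $\zeta=0$. Suppose instead that $s>0$ and $\ell$ is not a multiple of $\alpha$. Choose $z_\perp=0$, and $z_\parallel$ with $\zeta=0$ and $\theta\ne0$. In both cases the quadratic part of \eqref{lf} is positive. Large multiples of this constant $z$, with $\varphi=0$, show that $k(\ell)=\infty$.

Up to positive multiples, the only remaining directions have $s=0$ and exactly one negative coordinate $\ell_i$. Fix $y\in\R^n$ with $\ell\cdot y=1$. Given $\zeta$, take the rows $z^j=(y_j-M)\zeta$. Then $z^\top\ell=\zeta$, and \eqref{fR} gives
\[
\ell\cdot f\ge\ell\cdot\gamma+(M-C)|\zeta|^2
\]
with $C$ independent of $M$. Using $\varphi=\psi_{t\ell\cdot\gamma}/t$ and $M$ large, we get $k(\ell)\ge\cR(t\ell\cdot\gamma)/t$ for every $t>0$.

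Let $e_i$ be the $i$th basis vector. Then $t\ell-e_i\in\mathcal C$, so every $\lambda\in Q$ satisfies
\[
t\,\ell\cdot\lambda-\lambda^i\le\cR(t\ell\cdot\gamma)+\|\gamma^i\|_\infty .
\]
Dividing by $t$ and letting $t\to\infty$ gives $\ell\cdot\lambda\le k(\ell)$.

We have shown that $\ell\cdot\lambda\le k(\ell)$ for all $\lambda\in Q$ and all $\ell$. Hence $\inte Q\subset\cO\subset\Lambda\subset Q$.

\emph{Step 3: the interior.} Integrate \eqref{eig} against $m$, using $\int(\cL\psi_g+D\psi_*\cdot D\psi_g)\,dm=0$. For $c$ with $\sum_ic_i=0$ and $g=(c-\alpha)\cdot\gamma$, we obtain
\[
\Phi(c):=\cR\big((c-\alpha)\cdot\gamma\big)-(c-\alpha)\cdot\lambda^{\rm c}=\tfrac12\int|D\psi_g-D\psi_*|^2\,dm .
\]
In particular $\Phi(0)=0$, that is, $\alpha\cdot\lambda^{\rm c}=-\cR(-\alpha\cdot\gamma)$. Since $m$ has full support, $\Phi(c)=0$ forces $D\psi_g=D\psi_*$. Then $c\cdot\gamma$ is constant by \eqref{eig}, so $c=0$.

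The function $\Phi$ is convex and positive away from $0$. It therefore grows at least linearly outside any neighborhood of $0$. Each $\ell\in\mathcal C$ has a nonnegative coordinate, so $|\ell+\alpha|\ge\min_j\alpha_j$. Consequently there is $\delta>0$ such that
\[
\cR(\ell\cdot\gamma)-\ell\cdot\lambda^{\rm c}=\Phi(\ell+\alpha)\ge\delta|\ell|\qquad\text{for all }\ell\in\mathcal C .
\]
Near $\lambda^{\rm c}$, the set $Q$ thus coincides with the half-space $\alpha\cdot\lambda\le\alpha\cdot\lambda^{\rm c}$. So $\inte Q\ne\emptyset$. As $Q$ is closed and convex, $\overline\Lambda=Q$.
\end{proof}

\begin{corollary}
In the periodic case of Theorem \ref{radner}, consider a Markovian equilibrium $u$ with $z=Du$. Suppose that every investor trades, that is, $z^i_\parallel\not\equiv\theta$. Suppose also that $z^i_\perp\not\equiv z^j_\perp$ for $i\ne j$. Then $u$ is irreducible. Hence, changing the terminal endowments $u(V_T)$ by $O(e^{-c\sqrt T})$ moves the limiting growth rates of the horizon $T$ equilibrium to any prescribed point of $\inte Q$.
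\end{corollary}

\begin{proof}
For an untraded column $j$, the matrix $A_j$ is diagonal with entries $-z^i_j$. So a common left eigenvector must be $\pm e_i$ for some $i$. For a traded column $j$, we have $e_i^\top A_j=(\theta_j-z^i_j)\alpha^\top-\theta_je_i^\top$. This is parallel to $e_i^\top$ for all $v$ and $j$ only if investor $i$ never trades. Now apply Theorem \ref{unstable}.
\end{proof}

Such equilibria exist: choose a smooth periodic $u$ with these properties, and let \eqref{ell} define $\gamma$.

\section{Application to stochastic differential games}

Let the factor be periodic, and let there be $n\ge2$ players. Write $\R^d=\prod_i\R^{d_i}$. Player $i$ chooses a progressively measurable process $a^i$ with values in a nonempty compact convex set $\mathcal A^i\subset\R^{d_i}$. The profile $a=(a^1,\dots,a^n)$ selects the measure $\mathbb P^a$, under which $V$ has drift $\eta+\kappa a$. Thus the players observe the path of $V$, but not each other's actions.

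The payoff of player $i$ is
\[
J^i_\rho(a)=\rho\int_0^\infty e^{-\rho t}\,\E^a g^i(V_t,a_t)\,dt,\qquad g^i(v,a)=h^i(v,a^{-i})-c^i(a^i).
\]
Here $h^i$ is Lipschitz, and $c^i$ is $C^1$ and strongly convex on $\R^{d_i}$. Let $\mathcal N_\rho$ be the set of Nash equilibrium payoff vectors.

By Lemma \ref{solv}(a), the following scalar equations have solutions:
\begin{align}
\cL\varphi_\ell+\max_a\big[a\cdot D\varphi_\ell+\ell\cdot g(v,a)\big]&=p(\ell),\label{plan}\\
\cL\phi_i+\min_{a^{-i}}\max_{a^i}\big[a\cdot D\phi_i+g^i(v,a)\big]&=\underline\lambda_i .\label{minmax}
\end{align}
The constant $p(\ell)$ is the largest long-run average of $\ell\cdot g$, and $\underline\lambda_i$ is the long-run minmax value of player $i$. The feasible and individually rational payoffs form the compact convex set
\[
\mathcal V=\{\lambda:\ \ell\cdot\lambda\le p(\ell)\ \ \forall\ell\in\Sp,\quad\lambda^i\ge\underline\lambda_i\ \ \forall i\}.
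\]

\begin{theorem}\label{folk}
If $\inte\mathcal V\ne\emptyset$, then $\mathcal N_\rho\to\mathcal V$ in the Hausdorff distance as $\rho\to0$. Moreover, given a compact subset of $\inte\mathcal V$, for all small $\rho$ each of its points is the payoff of a profile that is an equilibrium conditionally on $\mathcal F_t$, for every $t$.
\end{theorem}

\begin{proof}
Let $\hat a^i(\zeta)$ be the maximizer of $\zeta\cdot a^i-c^i(a^i)$ over $\mathcal A^i$. It is Lipschitz in $\zeta$, and $\hat a^i(\nabla c^i(a^i))=a^i$ for $a^i\in\mathcal A^i$. Split each row $z^i$ into blocks $z^{ij}\in\R^{d_j}$, and set
\[
\hat a(z)=(\hat a^j(z^{jj}))_j,\qquad f^i(v,z)=z^i\cdot\hat a(z)+g^i(v,\hat a(z)).
\]
This driver satisfies Assumption \ref{P}.

\emph{Step 1: solutions give equilibria.} Let $(Y,Z)$ be a bounded solution of \eqref{disc}, and put $a^*=\hat a(Z)$. If $a$ differs from $a^*$ only in the $i$th component, then $f^i(V,Z)\ge Z^i\cdot a+g^i(V,a)$. Equality holds for $a=a^*$. Therefore
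\[
Y^i_t\ge\int_t^\infty e^{-\rho(s-t)}\,\E^a[g^i(V_s,a_s)\mid\mathcal F_t]\,ds,
\]
with equality for $a=a^*$. So $a^*$ is an equilibrium from every time on, and its payoff is $\rho Y_0$.

\emph{Step 2: $\inte\mathcal V\subset\cO$.} Let $\ell\in\Sp$ differ from $-e_1,\dots,-e_n$. Put $\zeta=D\varphi_\ell$, and let $a(v)$ be a Borel maximizer in \eqref{plan}. We define $z$ one block column $j$ at a time.

If $\ell\ne e_j$, pick $i\ne j$ with $\ell_i\ne0$, and set
\[
z^{jj}=\nabla c^j(a^j),\qquad z^{ij}=(\zeta^j-\ell_jz^{jj})/\ell_i .
\]
If $\ell=e_j$, then $a^j=\hat a^j(\zeta^j)$, and we set $z^{jj}=\zeta^j$. All other blocks are zero. Then $z$ is bounded, $z^\top\ell=\zeta$ and $\hat a(z)=a$. So $(\varphi_\ell,z)$ is an $\ell$-subsolution of level $p(\ell)$.

For $\ell=-e_i$, let $a^{-i}(v)$ be a Borel minimizer in \eqref{minmax}. Take $z^i=D\phi_i$, and $z^{jj}=\nabla c^j(a^j)$ for $j\ne i$, with all other blocks zero. Then $(-\phi_i,z)$ is a subsolution of level $-\underline\lambda_i$.

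This proves $\inte\mathcal V\subset\cO$. By Theorem \ref{limits}(ii) and Step 1, the second assertion of the theorem follows.

\emph{Step 3: the upper bound.} For any profile $a$, It\^o's formula and \eqref{plan} give
\[
\ell\cdot J_\rho(a)\le p(\ell)+\rho\osc\varphi_\ell .
\]
Next, let player $i$ use $\hat a^i$ evaluated at the $i$th block of $D\phi_i(V_t)$. By \eqref{minmax}, she obtains at least $\underline\lambda_i-\rho\osc\phi_i$ against any $a^{-i}$. So every limit point of $\mathcal N_\rho$ lies in $\mathcal V$. The sets $\mathcal N_\rho$ are uniformly bounded, and $\mathcal V$ is the closure of its interior. The Hausdorff convergence follows.
\end{proof}

\section{Conclusions}

For a fully coupled ergodic BSDE system, the single constant of the scalar theory is replaced by a convex set, which can be computed from scalar equations. On the torus this set is nonempty for every Lipschitz driver, and it describes the finite horizon and vanishing discount limits. It has interior points as soon as some Markovian solution is irreducible, and that solution is then unstable.

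Three restrictions remain. We work throughout with bounded $Z$. The results of Sections 3, 4 and 6 are proved only for a periodic factor. We have also not combined the coupling through $Z$ with the coupling through $Y$ that regime switching produces in \cite{HLT}.

\appendix
\section{Proof of Lemma \ref{solv}}\label{appA}

(a) For $u\in C^1(\T^d;\R^n)$ with mean zero, let $\mathcal Tu$ be the mean zero solution of $\cL(\mathcal Tu)+f(v,Du)=\lambda$. Here $\lambda$ is the unique constant for which this linear equation is solvable. By $W^{2,p}$ estimates with $p>d$, the map $\mathcal T$ is continuous and compact. By Schaefer's fixed point theorem, it suffices to bound in $C^1$ the solutions of $u=s\mathcal Tu$, $s\in[0,1]$.

Suppose that $\cL u_i+s_if(v,Du_i)=\lambda_i$ and $r_i=\|u_i\|_{C^1}\to\infty$. The functions $f(v,Du_i)/r_i$ are uniformly bounded. Along a subsequence, $\lambda_i/r_i\to\hat\lambda$, and $u_i/r_i\to\hat u$ in $C^1$ and weakly in $W^{2,p}$. The limit has mean zero and $\|\hat u\|_{C^1}=1$. Since $G_j/r_i\to0$ in $L^1$, the functions $\psi_j=\ell_j\cdot\hat u$ satisfy
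\[
\cL\psi_j+B|D\psi_j|\ge\ell_j\cdot\hat\lambda\qquad\text{a.e.}
\]
If $\ell_j\cdot\hat\lambda\ge0$, the strong maximum principle \cite[Theorem 9.6]{GT} shows that $\psi_j$ is constant, and then $\ell_j\cdot\hat\lambda=0$. So $\ell_j\cdot\hat\lambda\le0$ for all $j$.

Since $\sum_jt_j\ell_j=0$, all these numbers vanish, and every $\psi_j$ is constant. As the $\ell_j$ span $\R^n$, we get $\hat u=0$, a contradiction. The fixed point is $C^2$ by Schauder estimates. For $n=1$, take the directions $\pm1$.

(b) We use \cite[Section 3]{HLT} with a single regime; see also \cite{LZ}. It states that, if $n=1$ and Assumption \ref{D} holds with $C_0=C_v$, then \eqref{erg} has a Markovian solution $Y=y(V)$, where $y$ has Lipschitz constant $C_v/(C_\eta-C_v)$. This $y$ is a Lipschitz viscosity solution of \eqref{ell}, and hence is $C^2$ by interior regularity. For general $C_0$, apply this result to $a^{-1}f(v,az)$ with $a=C_0/C_v$, and take $u=ay$. \qed

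\section{Proof of Lemma \ref{barrier}}\label{appB}

Define
\[
F(v,\zeta)=\max\{\ell\cdot f(v,\ell\zeta^\top+w):\ w^\top\ell=0,\ |w|\le K\}.
\]
Then $\ell\cdot f(v,z)\le F(v,z^\top\ell)$ for $|z|\le K$. By choosing a Borel maximizer, we also see that
\begin{equation}\label{sel}
\cL\psi+F(v,D\psi)\ge\mu\ \text{ and }\ |D\psi|\le K_1\quad\Longrightarrow\quad k_{K+K_1}(\ell)\ge\mu .
\end{equation}

\emph{Dissipative case.} The scalar driver $F$ satisfies Assumption \ref{D} with $C_0+C_vK$ in place of $C_0$, and with a larger $C_z$. Take $H=F$, and take $(\psi,c)$ from Lemma \ref{solv}(b). The gradient bound does not depend on $\ell$, so \eqref{sel} completes the proof.

\emph{Periodic case.} We penalize large gradients and use Bernstein's method. In the variable $x=\kappa^{-1}v$, we have $D=\nabla_x$ and $\cL=\frac12\Delta_x+\tilde\eta\cdot\nabla_x$, where $\tilde\eta=\kappa^{-1}\eta$.

Let $q$ be the projection onto the centered ball of radius $K+1$. The function $G=F(v,q(\zeta))+\tilde\eta\cdot q(\zeta)$ is bounded and Lipschitz in $(x,\zeta)$, with a constant $B$ independent of $\ell$. Let $G_\varepsilon$ be a mollification with $|G_\varepsilon-G|\le\varepsilon/2$. Let $p\ge0$ be smooth with bounded gradient, such that $p(\zeta)=0$ for $|\zeta|\le K$ and $p(\zeta)\ge|\zeta|$ for $|\zeta|\ge K+1$.

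Fix $M>2B+\sqrt{dB}$. By Lemma \ref{solv}(a) and Schauder estimates, there is a smooth periodic solution of
\begin{equation}\label{pen}
\tfrac12\Delta\psi+G_\varepsilon(x,\nabla\psi)-Mp(\nabla\psi)=c_* .
\end{equation}
Evaluating \eqref{pen} at the extrema of $\psi$ gives $|c_*|\le B$.

At a maximum point of $|\nabla\psi|^2$, we have $\nabla^2\psi\,\nabla\psi=0$ and $|\nabla^2\psi|^2+\nabla\psi\cdot\nabla\Delta\psi\le0$. Differentiating \eqref{pen} along $\nabla\psi$ then gives $|\nabla^2\psi|^2\le2B|\nabla\psi|$. At that point, therefore,
\[
Mp(\nabla\psi)\le2B+\sqrt{dB|\nabla\psi|}.
\]
By the choice of $M$, this forces $|\nabla\psi|\le K+1$.

Set $H=G_\varepsilon-Mp(\zeta)-\tilde\eta\cdot\zeta+\varepsilon/2$ and $c=c_*+\varepsilon/2$. Then $(H,\psi,c)$ is a barrier. We have $H\ge F$ for $|\zeta|\le K$, and $H\le F+\varepsilon$ for $|\zeta|\le K+1$. By \eqref{sel}, $c\le k_{2K+1}(\ell)+\varepsilon$. \qed

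\end{document}
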